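# Estimating Generalized Dynamic Factor Models at the Parametric Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the generalized dynamic factor model with rational loading filters, which in general has no finite static representation. Existing estimators begin with a nonparametric estimate of the spectral density, and their known rates are slower than those available for static models. We show that this loss can be avoided. Least squares estimates the common component with mean squared error $O_p(1/N+1/T)$, the minimax rate, with no condition on the strength or stationarity of the factors. Static principal components can miss this rate however many components are used. For generic loadings, we derive the limit distributions of the estimated loadings, factors, and common component under the same growth conditions on $N$ and $T$ as in Bai (2003). These limits also hold at the last date of the sample.

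## 1 Introduction

Large panels of economic time series are often described as responses to a few common shocks. If every response is a distributed lag of bounded length, the shocks and their lags can be stacked into a static factor model. Principal components then recover the common component at rate $\min(\sqrt N,\sqrt T)$, and Bai (2003) supplies the limit distributions.

Stacking fails as soon as units adjust at their own speeds. The standard example is
$$x_{it}=(1-\phi_iL)^{-1}f_t+\varepsilon_{it}.\tag{1}$$
There is one shock, but the common components span an infinite-dimensional space unless $\phi_i$ takes finitely many values. Forni, Hallin, Lippi, and Zaffaroni (2015, 2017) developed a one-sided estimator for such models, assuming rational loading filters. Its first step is a lag-window estimate of the spectral density. With bandwidth $B_T\to\infty$, their error bound has order $N^{-1/2}+(B_T\log B_T/T)^{1/2}$.

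Is the slower rate a feature of the model or of the estimator? To our knowledge, it has not been known whether any estimator attains the static rate in this model, or whether the inferential theory of Bai (2003) holds at its original rates.

We answer both questions affirmatively by fitting the filters and the factors jointly by least squares. The main step is a deterministic inequality. Although the matrix of common components can have unbounded rank, its nuclear norm is at most a constant times its Frobenius norm. The constant depends only on the number of factors, the orders of the filters, and a bound on their poles. The inequality also applies to the difference of two such matrices, and hence to the estimation error.

### 1.1 Related literature and contributions

Work on the generalized dynamic factor model has relied mainly on spectral methods. Forni, Hallin, Lippi, and Reichlin (2000) use two-sided dynamic principal components, which Wen and Hurvich (2026) extend to long memory. These methods do not require rational filters, but they are unsuitable at the end of the sample. For rational filters, rates are given by Forni et al. (2017) and Barigozzi and Hallin (2020). Barigozzi, Hallin, Luciani, and Zaffaroni (2024) develop a distribution theory. These three papers are the closest to ours, and all use the nonparametric first step.

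Time-domain rates and limit distributions have been obtained for finite-dimensional factor spaces. Peña and Yohai (2016) fit finite filters by least squares, and Smucler (2019) proves consistency. Ha (2026) obtains the rate $1/N+1/T$ for finite filters by combining spectral–nuclear norm duality with a bound on the rank. Our proof of Theorem 1 uses the same duality step, with Proposition 1 in place of the rank bound. Gersing (2024) proves asymptotic normality when the common component is a finite distributed lag of static factors.

This paper makes three contributions.

First, we determine the minimax rate for the common component. The upper bound contains no logarithmic factor. It requires neither pervasive factors nor the blockwise autoregressive representation of Forni et al. (2017).

Second, we show that static principal components lose a logarithmic factor in example (1), even when their number is chosen with knowledge of the truth.

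Third, we show that loadings and factors are each estimated, up to a second-order remainder, as if the other were known. The common component is asymptotically normal with no restriction on $N/T$.

Section 2 sets out the model and the singular value inequality. Section 3 treats estimation, Section 4 treats inference, and Section 5 concludes. The proofs are in the Appendix.

**Notation.** The spectral, Frobenius, and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$, and $\|\cdot\|_*$, and $\sigma_j$ is the $j$-th largest singular value. We write $|\cdot|$ for the Euclidean norm of a vector or of the coefficients of a polynomial. The letter $K$ denotes a constant that does not depend on $N$, $T$, the unit, or the date, and may change from line to line. Limits are taken as $N,T\to\infty$, and
$$\delta=N^{-1/2}+T^{-1/2}.$$

## 2 Model, Assumptions, and Singular Values

### 2.1 Model

For $i\le N$ and $t\le T$ we observe
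$$x_{it}=\chi_{it}+\varepsilon_{it},\qquad \chi_{it}=\sum_{k\ge0}\lambda_{ik}f_{t-k}.\tag{2}$$
Here $f_t\in\mathbb R^q$, and $\lambda_i(z)=\sum_k\lambda_{ik}z^k$ is a $1\times q$ filter. The corresponding $T\times N$ matrices satisfy $X=\chi+E$, and $x_i,\varepsilon_i$ denote the columns of $X,E$.

Fix $\rho\in(0,1)$ and integers $p,m\ge0$. A filter is *admissible* if it equals $c(z)/d(z)$, where

- $c$ is a $1\times q$ row of real polynomials of degree at most $m$;
- $d$ is a real polynomial of degree at most $p$, with $d(0)=1$ and no zero in $|z|<1/\rho$.

The vector $\theta$ collects the free coefficients of $(c,d)$. Filters with a separate denominator for each factor, as in Forni et al. (2017), are covered by passing to a common denominator.

From now on $L$ is the $T\times T$ lag matrix, so $(Lv)_t=v_{t-1}$ with $v_0=0$. For a $T\times q$ array $f$ with columns $f^{(j)}$, put $\lambda(L)f=\sum_j\lambda^{(j)}(L)f^{(j)}$. Thus $\lambda(L)$ is a linear map from $\mathbb R^{Tq}$ to $\mathbb R^T$. Constant matrices act on $f$ date by date. Define
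$$\mathcal C(q,p,m)=\big\{\big(\lambda_1(L)f,\dots,\lambda_N(L)f\big):\ \lambda_i\text{ admissible},\ f\in\mathbb R^{T\times q}\big\},$$
and abbreviate it to $\mathcal C$. We split $\chi=C_0+U$, where $C_0$ has columns $\lambda_i(L)f$ and $U$ has entries
$$u_{it}=\sum_{k\ge t}\lambda_{ik}f_{t-k}.$$
The matrix $U$ is the effect of the presample factors.

### 2.2 Assumptions

**Assumption 1 (Rational loadings).** Every $\lambda_i=c_i/d_i$ is admissible, and $(q,p,m,\rho)$ is fixed.

**Assumption 2 (Errors and initial conditions).** Both $\|E\|$ and $\|U\|_F$ are $O_p(\sqrt{N+T})$.

In Assumption 1, the numbers $q,p,m,\rho$ need only be upper bounds.

The bound on $\|E\|$ is common in the static literature; see Moon and Weidner (2017). It holds for independent centered errors with bounded fourth moments (Latała, 2005). It is preserved when $E$ is multiplied on either side by a matrix of bounded spectral norm, so it allows serial and cross-sectional dependence. It does not follow from second-moment conditions alone.

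The bound on $U$ holds if the $c_i$ are bounded and $\sup_{t\le0}\mathbb E|f_t|<\infty$, because $u_{it}$ then decays geometrically in $t$.

### 2.3 Singular Values of the Common Component

**Proposition 1 (Geometric decay).** *There are $K<\infty$ and $\tau\in(0,1)$, depending only on $(q,p,m,\rho)$, such that every $C\in\mathcal C(q,p,m)$ satisfies*
$$\sigma_j(C)\le K\tau^j\|C\|_F\qquad\text{for all }j.$$
*In particular, $\|C\|_*\le K\|C\|_F$.*

Truncating the filters gives geometric decay relative to the sizes of the loadings and factors. That is too weak for an estimation error, which is a small difference of two large matrices. Proposition 1 gives decay relative to the size of $C$ itself, whatever cancellation has occurred.

## 3 Estimation

The estimator $\hat C$, with entries $\hat\chi_{it}$, solves
$$\min_{C\in\mathcal C}\|X-C\|_F^2=\min_{f,\theta_1,\dots,\theta_N}\sum_{i=1}^N\big|x_i-\lambda(L;\theta_i)f\big|^2.\tag{3}$$
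If the minimum is not attained, $\hat C$ is any point whose objective is within $1$ of the infimum.

Given the filters, (3) is a linear regression. Given the factors, it separates into $N$ transfer function fits of fixed dimension. One may alternate between these steps, but the problem is not convex, and our results concern the global solution.

### 3.1 Rate of Convergence

**Theorem 1 (Parametric rate).** *For every decomposition $X=\chi+E$,*
$$\|\hat C-\chi\|_F\le K\|E\|+3\inf_{C\in\mathcal C}\|\chi-C\|_F+1,$$
*where $K$ depends only on $(q,p,m,\rho)$. Under Assumptions 1 and 2,*
$$\frac1{NT}\sum_{i,t}(\hat\chi_{it}-\chi_{it})^2=O_p\Big(\frac1N+\frac1T\Big).$$

The first statement is deterministic and allows misspecification. The factors may be weak, trending, or correlated with the errors, and the filters may have common zeros.

### 3.2 Optimality

**Corollary 1 (Minimax rate).** *Let $X=C+E$, where $E$ has independent standard normal entries. Then*
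$$\inf_{\tilde C}\ \sup_{C\in\mathcal C}\ \frac{\mathbb E\|\tilde C-C\|_F^2}{NT}\asymp\frac1N+\frac1T,$$
*where the infimum is over all estimators. The estimator $\hat C$ attains this order.*

One might hope to obtain the same rate by letting the number of static principal components grow. Let $X_k$ be the best rank-$k$ approximation of $X$.

**Proposition 2 (Static principal components).** *In (1), let all $f_t$ and $\varepsilon_{it}$ be standard normal and all $\phi_i$ uniform on $[-1/2,1/2]$, mutually independent. Let $T=4N$. There is $c>0$ such that, with probability tending to one,*
$$\min_{0\le k\le N}\frac{\|X_k-\chi\|_F^2}{NT}\ge c\,\frac{\log N}{N}.$$

## 4 Inference on Loadings, Factors, and the Common Component

### 4.1 Regularity Conditions

Call $\theta=(c,d)$ *regular* if

- $c\ne0$ and $d$ has no zero in $|z|\le1/\rho$;
- $d$ and the entries of $c$ have no common complex zero;
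- $\deg d=p$ or $\deg c=m$.

For a set $J$ of $q+1$ units and $j\in J$, let $M_{J,j}$ be the determinant of the $q\times q$ matrix with rows $c_k$, $k\in J\setminus\{j\}$. Call a group of $q+2$ units *regular* if the following holds for each subset $J$ of size $q+1$: the polynomials $d_jM_{J,j}$, $j\in J$, have no common complex zero, and their largest degree is $p+qm$.

**Assumption 3 (Factors).** The process $(f_t)$ is strictly stationary, ergodic, square integrable, and independent of the errors. The conditional law of $f_t$ given its past has a density.

**Assumption 4 (Loadings).** The $\theta_i$ are nonrandom and lie in a fixed compact set of regular parameters. For some $\kappa>0$ and all large $N$, at least $\kappa N$ disjoint groups of $q+2$ units have parameters in a fixed compact set of regular groups.

**Assumption 5 (Errors).** We have $\varepsilon_{it}=\sum_ab_{it,a}v_a$, where the $v_a$ are independent with mean zero, unit variance, and bounded fourth moments. The matrix $B=(b_{it,a})$ has bounded absolute row and column sums, and $BB'\ge I/K$.

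Assumption 4 is related to the zeroless condition of Anderson and Deistler (2008) and Forni et al. (2015). The group condition is needed only for a positive fraction of the units. It holds when the coefficients are drawn at random.

**Proposition 3 (Genericity).** *Let the $\theta_i$ be i.i.d. on a compact set of regular parameters. Assumption 4 holds almost surely in each of the following cases.*

*(i) The vector $\theta_i$ has a Lebesgue density.*

*(ii) The entries of $\lambda_i$ are $c_{ig}/d_{ig}$, $g\le q$, with degrees $(s_1,s_2)$, and their free coefficients have a joint density. Here $d_i=\prod_gd_{ig}$, $p=qs_2$, and $m=s_1+(q-1)s_2$.*

### 4.2 Limit Distributions

Let $Z_i$, with rows $z_{it}'$, be the Jacobian of $\theta\mapsto\lambda(L;\theta)f$ at the true values. Define
$$A=\frac1N\sum_i\lambda_i(L)'\lambda_i(L),\qquad
\alpha_i=(Z_i'Z_i)^{-1}Z_i'\varepsilon_i,\qquad
\gamma=A^{-1}\frac1N\sum_i\lambda_i(L)'\varepsilon_i.$$
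Apart from initial conditions, $\alpha_i$ is the leading error in estimating $\theta_i$ when the factors are known. Likewise, $\gamma$ is the error in estimating the factors when the loadings are known. Put
$$\psi_{it}=z_{it}'\alpha_i+(\lambda_i(L)\gamma)_t.$$

In the rest of this section, the unit $i$ is fixed and the date $t=t_T\le T$ satisfies $t/\log T\to\infty$. The choice $t=T$ is allowed.

**Theorem 2 (Expansions).** *Under Assumptions 1–5, the minimum in (3) is attained with probability tending to one. After replacing $(\hat f,\hat c_j)$ by $(H\hat f,\hat c_jH^{-1})$ for a suitable random invertible $q\times q$ matrix $H$,*
$$\hat\theta_i-\theta_i=\alpha_i+O_p(\delta^2),\qquad
\hat f_t-f_t=\gamma_t+O_p(\delta^2),\qquad
\hat\chi_{it}-\chi_{it}=\psi_{it}+O_p(\delta^2).$$

The matrix $H$ is the usual rotation, and it does not affect $\hat\chi_{it}$.

**Theorem 3 (Asymptotic normality).** *Under Assumptions 1–5, let $s_{it}^2=\operatorname{Var}(\psi_{it}\mid f)$. Then $s_{it}/\delta$ is bounded above and away from zero in probability, and*
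$$(\hat\chi_{it}-\chi_{it})/s_{it}\to_d\mathcal N(0,1).$$
*With the normalization of Theorem 2,*
$$\operatorname{Var}(\alpha_i\mid f)^{-1/2}(\hat\theta_i-\theta_i)\to_d\mathcal N(0,I)\quad\text{if }\sqrt T/N\to0,$$
$$\operatorname{Var}(\gamma_t)^{-1/2}(\hat f_t-f_t)\to_d\mathcal N(0,I)\quad\text{if }\sqrt N/T\to0.$$
*These two variance matrices have exact orders $1/T$ and $1/N$.*

For white noise errors the standard error is simple to estimate. Let
$$\ell_{it}=z_{it}'(Z_i'Z_i)^{-1}z_{it}+N^{-1}\big[\lambda_i(L)A^{-1}\lambda_i(L)'\big]_{tt}.$$
Let $\hat\ell_{it}$ be its plug-in version, and put $\hat\sigma^2=\|X-\hat C\|_F^2/(NT)$.

**Corollary 2 (Feasible inference).** *If in addition the errors are uncorrelated with common variance $\sigma^2$, then*
$$(\hat\chi_{it}-\chi_{it})\big/(\hat\sigma^2\hat\ell_{it})^{1/2}\to_d\mathcal N(0,1).$$

## 5 Conclusion

With rational loadings, an infinite-dimensional factor space has no cost in the rate of estimation. Least squares attains the static rate throughout the model and the static form of the limit theory at generic loadings.

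Our results require a fixed bound on the poles, and the limit theory requires correctly specified orders. We do not give an algorithm that is guaranteed to solve (3), nor a variance estimator for dependent errors.

## Appendix

Fix $R\in(1,1/\rho)$, put $r=1/R$, and write $\|b\|_R=\max_{|z|\le R}|b(z)|$. The Taylor coefficients of $b$ satisfy $|b_k|\le\|b\|_Rr^k$. Every admissible denominator satisfies $(1-R\rho)^p\le|d(z)|\le2^p$ on $|z|\le R$.

### A.1 Proof of Proposition 1

We combine the maximal-volume choice of rows (Goreinov and Tyrtyshnikov, 2001) with Weierstrass division.

*Step 1: Choice of units.* We may assume $C\ne0$ and discard its zero columns. Let $w_i=|\lambda_i(L)f|$, $b_i=\lambda_i/w_i$, and $y_i=b_i(L)f$. Then $|y_i|=1$ and $\sum_iw_i^2=\|C\|_F^2$.

Let $s\le q$ be the rank over $\mathbb R(z)$ of the matrix with rows $b_i$, and fix $s$ independent columns of this matrix. For each $s$-tuple $J$ of rows, let $D_J$ be the corresponding minor. Choose $J$ to maximize $\|D_J\|_R$.

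Let $D_{ij}$ be the minor obtained by replacing row $j\in J$ with row $i$. Cramer's rule gives $D_Jb_i=\sum_{j\in J}D_{ij}b_j$. Hence
$$D_J(L)y_i=\sum_{j\in J}D_{ij}(L)y_j,\qquad\|D_{ij}\|_R\le\|D_J\|_R.\tag{4}$$

*Step 2: Separation of the zeros.* We have $D_J=P/\prod_{j\in J}d_j$, where $P\ne0$ is a polynomial of degree at most $\mu=qm$. Fix equally spaced radii $1<R_0<\dots<R_{\mu+1}=R$. One of the $\mu+1$ open annuli between them contains no zero of $P$. Let $R_*$ be its middle radius.

Write $D_J=P_-V$, where $P_-$ is the real monic polynomial whose zeros are those of $P$ in $|z|<R_*$. Then
$$V(z)=V(0)\prod_\zeta(1-z/\zeta)\Big/\prod_{j\in J}d_j(z),$$
with at most $\mu$ zeros $\zeta$, each satisfying $|\zeta|\ge R_*+1/K$. It follows that

- $\|D_J\|_R\le K|V(0)|$;
- $|V|\ge|V(0)|/K$ on $|z|\le R_*$;
- $|P_-|\ge1/K$ on $|z|=R_*$.

Thus $a_{ij}=D_{ij}/V$ is analytic and bounded by $K$ on $|z|\le R_*$. By (4),
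$$P_-(L)y_i=\sum_{j\in J}a_{ij}(L)y_j.$$

*Step 3: Division.* For $|z|<R_*$ set
$$h_{ij}(z)=\frac1{2\pi\mathrm i}\oint_{|\zeta|=R_*}\frac{a_{ij}(\zeta)}{P_-(\zeta)(\zeta-z)}\,d\zeta.$$
Its $k$-th Taylor coefficient is real and at most $KR_0^{-k}$ in modulus. The quotient $(P_-(\zeta)-P_-(z))/(\zeta-z)$ is a polynomial in $z$ of degree less than $\mu$. By Cauchy's formula, so is $a_{ij}-P_-h_{ij}$. Therefore
$$P_-(L)\Big(y_i-\sum_{j\in J}h_{ij}(L)y_j\Big)\in\operatorname{span}\{L^ky_j:\ 0\le k<\mu,\ j\in J\}.$$

The kernel of $P_-(L)$ has dimension at most $\mu$. The preimage of the displayed span is therefore a subspace $\mathcal V$ of dimension at most $(q+1)\mu$, and it is the same for all $i$.

Truncate $h_{ij}$ after $k$ terms. Every $y_i$ is then within $KR_0^{-k}$ of $\mathcal V+\operatorname{span}\{L^ly_j:\ 0\le l<k,\ j\in J\}$. Multiplying by $w_i$ and summing squares gives
$$\sum_{j>(q+1)\mu+qk}\sigma_j(C)^2\le KR_0^{-2k}\|C\|_F^2.$$
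The proposition follows with $\tau=R_0^{-1/q}$. ∎

### A.2 Proofs of Theorem 1, Corollary 1, and Proposition 2

**Proof of Theorem 1.** Take $C\in\mathcal C$, with filters $c_i/d_i$, and put $\Delta=\hat C-C$. The columns of $\Delta$ arise by applying the filters $(\hat c_id_i,-c_i\hat d_i)/(d_i\hat d_i)$ to $2q$ factors. So $\Delta\in\mathcal C(2q,2p,m+p)$, and Proposition 1 gives $\|\Delta\|_*\le K\|\Delta\|_F$.

Expanding $\|X-\hat C\|_F^2\le\|X-C\|_F^2+1$ and using $|\langle E,\Delta\rangle|\le\|E\|\|\Delta\|_*$, we get
$$\|\Delta\|_F^2\le2\big(K\|E\|+\|\chi-C\|_F\big)\|\Delta\|_F+1.$$
Consequently
$$\|\hat C-C\|_F\le K\|E\|+2\|\chi-C\|_F+1.\tag{5}$$
The triangle inequality gives the first claim. Taking $C=C_0$ gives the second. ∎

**Proof of Corollary 1.** The upper bound follows from Theorem 1 and $\mathbb E\|E\|^2\le K(N+T)$.

For the lower bound, note that $\mathcal C$ contains every matrix with entries $a_ib_t$. If $a_i=1$ and the $b_t$ have independent standard normal priors, the Bayes risk per entry is $1/(N+1)$. Exchanging the roles of $a$ and $b$ gives $1/(T+1)$. ∎

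**Proof of Proposition 2.** Write $X_k=X\Pi_k$, where $\Pi_k$ is an orthogonal projection of rank $k$. Then
$$\|X_k-\chi\|_F^2=\|E\Pi_k\|_F^2+\|\chi(I-\Pi_k)\|_F^2\ge k\,\sigma_N(E)^2+\sigma_{k+1}(\chi)^2.$$
By Davidson and Szarek (2001), $\mathbb P\{\sigma_N(E)<\sqrt T-\sqrt N-x\}\le e^{-x^2/2}$. Hence $\sigma_N(E)^2\ge N/4$ with probability tending to one. It suffices to show that, with probability tending to one, $\sigma_{k_0}(\chi)^2\ge N^{3/2}$ for $k_0=\lfloor c_0\log N\rfloor$ and some $c_0>0$.

Let $n=\lceil2\log_2N\rceil$. Define the $T\times n$ matrix $F=(f_{t-l})$ and the $n\times N$ matrix $\Phi=(\phi_i^l)$, with $0\le l<n$. Then
$$\mathbb E\|\chi-F\Phi\|_F^2\le KNT4^{-n}\to0,\qquad\mathbb E\|F'F/T-I\|_F^2\le2n^2/T\to0.$$

Let $\Phi_0$ consist of the first $k_0$ rows of $\Phi$. The matrix $\Phi_0\Phi_0'/N$ is within $O_p(k_0/\sqrt N)$ of the $k_0\times k_0$ moment matrix of the uniform law. The trace of the inverse moment matrix is the sum of the squared coefficients of the first $k_0$ orthonormal Legendre polynomials on $[-1/2,1/2]$. This sum is at most $e^{Kk_0}$.

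Choose $c_0$ so that $e^{Kk_0}\le N^{1/4}$ and $k_0\le n$. Then $\sigma_{k_0}(F\Phi)^2\ge TN^{3/4}/4$ with probability tending to one, which proves the claim. ∎

### A.3 Proof of Proposition 3

We use the following standard consequence of the Sylvester resultant.

**(S)** Polynomials $P_j$ of degree at most $n$ have no common zero and largest degree $n$ if and only if every polynomial of degree at most $2n$ equals $\sum_jR_jP_j$ with $\deg R_j\le n$. Over a compact family of such tuples, the $R_j$ can be bounded by $K$ times the norm of the target.

By (S), regularity of a group is a full-rank condition on finitely many matrices that are polynomial in the coefficients. Suppose that one choice of coefficients, possibly complex, satisfies the condition for a given subset $J$. By symmetry this holds for every $J$, so regular groups form an open set of probability one. Some compact subset then has positive probability, and the law of large numbers for consecutive groups gives Assumption 4. It remains to find such a choice.

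In case (i), index the rows by $0,\dots,q$. Let column $g$ of the numerator matrix have $-1$ in row $g-1$, $z^m$ in row $g$, and zeros elsewhere. Then $M_{J,j}=\pm z^{m(q-j)}$. It suffices to take $d_0$ and $d_q$ coprime, with $\deg d_0=p$.

In case (ii), fix denominators of full degree whose zeros are all simple and distinct. We have
$$d_jM_{J,j}=\Big(\prod_{k\in J}d_k\Big)\det(\lambda_k)_{k\in J\setminus\{j\}}.$$
At a zero of $d_{kg}$, and for $j\ne k$, this is a nonzero multiple of $c_{kg}$ times its cofactor. That value is a nonzero polynomial in the numerator coefficients.

At any other $z$, a common zero forces the $(q+1)\times q$ matrix $(\lambda_k(z))_{k\in J}$ to have rank below $q$. This condition has codimension two in the numerator coefficients, so its union over $z$ has positive codimension. Finally, the degree condition holds whenever the matrix of ratios of leading coefficients has rank $q$. Generic numerators meet all three requirements. ∎

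### A.4 Lemmas for Theorem 2

Assumptions 1–5 hold from here on. For an array $h$ indexed by dates, put $\|h\|_T^2=T^{-1}\sum_s|h_s|^2$.

Assumption 3 makes the second moment matrix of every finite stack of lags positive definite. By ergodicity, with probability tending to one,
$$\|f\|_T\le K,\qquad\|a(L)f\|_T\ge|a|/K\tag{6}$$
for all polynomial rows $a$ of degree at most $(q+1)(p+m)$. We work on this event, which depends only on $f$.

For a parameter increment $\vartheta=(\dot c,\dot d)$, where $\dot d(0)=0$, put
$$\dot\lambda_i[\vartheta]=(\dot c\,d_i-c_i\dot d)/d_i^2,\qquad\text{so that}\qquad Z_i\vartheta=\dot\lambda_i[\vartheta](L)f.$$
Suppose $\dot c\,d_i=c_i\dot d$. Coprimality gives $(\dot c,\dot d)=b\,(c_i,d_i)$ for a polynomial $b$ with $b(0)=0$, and the degree condition forces $b=0$. Compactness and (6) therefore give
$$|\dot c\,d_i-c_i\dot d|\ge|\vartheta|/K,\qquad I/K\le Z_i'Z_i/T\le KI.\tag{7}$$

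The first lemma is a quantitative form of identification through polynomial relations among $q+1$ units. Such relations underlie Xu et al. (1995) and Forni et al. (2015).

**Lemma 1 (Recovery from one group).** *Let $\mathcal G$ be one of the groups in Assumption 4. Suppose that admissible filters $\tilde\lambda_j=\tilde c_j/\tilde d_j$ and an array $\tilde f$ satisfy*
$$\max_{j\in\mathcal G}\|\tilde\lambda_j(L)\tilde f-\lambda_j(L)f\|_T\le\eta.$$
*If $\eta$ is below a fixed constant, then $\|H\tilde f-f\|_T\le K\eta$ for some invertible $H$.*

**Proof.** *Step 1: The relation among $q+1$ units.* Take $J\subset\mathcal G$ of size $q+1$. There is a row $\tilde M=(\tilde M_j)_{j\in J}$ of polynomials of degree at most $qm$ with $|\tilde M|=1$ and $\sum_j\tilde M_j\tilde c_j=0$. Indeed, the $(q+1)(qm+1)$ unknowns outnumber the $q(qm+m+1)$ equations.

Put $\tilde P=(\tilde M_j\tilde d_j)_{j\in J}$. On tuples of polynomials of degree at most $p+qm$, define the linear map
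$$\mathcal S(P)=\Big(\prod_{k\in J}d_k\Big)\sum_{j\in J}P_j\lambda_j.$$
Since $\sum_j\tilde P_j\tilde\lambda_j=0$, the hypothesis gives $\|\mathcal S(\tilde P)(L)f\|_T\le K\eta$. By (6), $|\mathcal S(\tilde P)|\le K\eta$.

Let $M=(M_j)$ be the row of signed minors $\pm M_{J,j}$ satisfying $\sum_jM_jc_j=0$. Over $\mathbb R(z)$, the solutions of $\mathcal S(P)=0$ are the multiples of $(d_jM_j)_j$. By regularity, only constant multiples are polynomial tuples of degree at most $p+qm$. Hence $\ker\mathcal S$ has dimension one throughout the compact set of groups, and the smallest nonzero singular value of $\mathcal S$ is bounded below. Since $|\tilde P|$ lies between $1/K$ and $K$,
$$\tilde M_j\tilde d_j=\beta\,d_jM_j+O(\eta),\qquad1/K\le|\beta|\le K.\tag{8}$$

*Step 2: The denominators.* Fix $j$. As $J$ ranges over the subsets containing $j$, the $M_{J,j}$ are the maximal minors of the numerator matrix of $\mathcal G\setminus\{j\}$. By regularity they have no common zero and largest degree $qm$.

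Use (S) to express $z^{2qm}$ through these minors, and combine the corresponding relations (8). This gives
$$z^{2qm}d_j=b\,\tilde d_j+O(\eta),\qquad\deg b\le2qm.$$
Divide by $\tilde d_j$ and compare Taylor coefficients up to order $2qm$. Since $d_j(0)=\tilde d_j(0)=1$, we get $b=z^{2qm}+O(\eta)$. Hence $\tilde d_j=d_j+O(\eta)$. Returning to (8), we obtain $\tilde M=\beta M+O(\eta)$.

*Step 3: The factors.* Fix one $J$, and let $c_J$ and $\tilde c_J$ be its $(q+1)\times q$ numerator matrices. By (S) and the adjugate formula, $c_J$ has a polynomial left inverse of bounded degree and norm. Its coefficient at $z^m$ has rank $q$.

If a polynomial column $y$ of degree at most $m$ satisfies $My=0$, then $y=c_Jh$ for a rational $h$. The left inverse makes $h$ polynomial, and the leading coefficient makes it constant. So the kernel of $y\mapsto My$ is exactly the constant span of the columns of $c_J$.

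Write $\tilde c_J=c^\circ H_0$, where the columns of $c^\circ$ form an orthonormal basis, in coefficient norm, of the constant span of the columns of $\tilde c_J$. Then $Mc^\circ=O(\eta)$, so by compactness $c^\circ=c_JH_1+O(\eta)$ for a constant matrix $H_1$. For small $\eta$, orthonormality gives $|H_1v|\ge|v|/K$ for all $v$.

Put $H=H_1H_0$. Step 2 and the hypothesis give $\|\tilde c_J(L)\tilde f-c_J(L)f\|_T\le K\eta$. Applying the left inverse,
$$\|H\tilde f-f\|_T\le K\eta\big(1+\|H_0\tilde f\|_T\big)\le K\eta\big(1+\|H\tilde f\|_T\big).$$
For small $\eta$ this proves the bound. By (6), $H\tilde f$ then has a nonsingular sample second moment, so $H$ is invertible. ∎

For $\omega\in(r,1)$ define the local norm
$$|h|_t^2=\sum_s\omega^{2|s-t|}|h_s|^2.$$
In both $\|\cdot\|_T$ and $|\cdot|_t$, the matrices $L$ and $L'$ have operator norm at most $1/\omega$. Hence $b(L)$ and $b(L)'$ have norm at most $K\|b\|_R$.

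**Lemma 2.** *We have $I/K\le A\le KI$. For a fixed $\omega$ close to one, $A^{-1}$ is bounded in $|\cdot|_t$, uniformly in $t$.*

**Proof.** The left inverse in Lemma 1 gives $\|h\|_T^2\le K\sum_{j\in\mathcal G}\|\lambda_j(L)h\|_T^2$ for every $h$. Summing over the $\kappa N$ groups gives the lower bound. The upper bound is immediate.

For the last claim we use the argument of Combes and Thomas (1973). The $(s,s')$ block of $A$ has norm at most $Kr^{|s-s'|}$. With $D=\operatorname{diag}(\omega^{|s-t|})$,
$$\|DAD^{-1}-A\|\le K\sum_{j\ge0}r^j(\omega^{-j}-1).$$
The right side tends to zero as $\omega\uparrow1$. So $DAD^{-1}$ has a bounded inverse for $\omega$ close to one. ∎

Put $e_i=\varepsilon_i+u_i$, so that $x_i=\lambda_i(L)f+e_i$. Define $\bar\alpha_i$ and $\bar\gamma$ like $\alpha_i$ and $\gamma$, with $e_i$ in place of $\varepsilon_i$. Also put
$$S(h,e)=\sum_{k\ge0}r^k\Big|\frac1T\sum_{k<s\le T}h_{s-k}e_s\Big|,\qquad\zeta_s=\sum_{j\in\mathbb Z}r^{|j|}|f_{s-j}|.$$
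The process $(\zeta_s)$ is stationary and square integrable. Moreover, $|u_{is}|\le K\zeta_0r^s$ and $|z_{is}|\le K\zeta_s$.

Let $\varepsilon$ be the vector of all errors. Assumption 5 gives $\|B\|\le K$. Hence, for nonrandom $w$ and $Q$,
$$\mathbb E(w'\varepsilon)^4\le K|w|^4,\qquad\operatorname{Var}(\varepsilon'Q\varepsilon)\le K\|Q\|_F^2.\tag{9}$$
The covariance matrix of $\varepsilon$ also has bounded absolute row sums. We use these facts conditionally on $f$.

**Lemma 3 (Cross terms).** *Let $t/\log T\to\infty$.*

*(a) The quantities $\max_i|\bar\alpha_i-\alpha_i|$, $\max_i|u_i|_t$, and $|\bar\gamma-\gamma|_t$ are $O_p(1/T)$. The quantities $(N^{-1}\sum_i|\bar\alpha_i|^2)^{1/2}$, $\|\bar\gamma\|_T$, and $|\bar\gamma|_t$ are $O_p(\delta)$.*

*(b) $\max_i|T^{-1}Z_i'\lambda_i(L)\bar\gamma|=O_p(\delta^2)$.*

*(c) $N^{-1}\sum_i\lambda_i(L)'Z_i\bar\alpha_i=O_p(\delta^2)$ in both norms.*

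*(d) $\big|N^{-1}\sum_i\dot\lambda_i[\bar\alpha_i](L)'e_i\big|_t=O_p(\delta^2)$.*

*(e) $S(\bar\gamma,e_i)=O_p(\delta^2)$ for each fixed $i$.*

**Proof.** Write $\gamma=\mathcal W\varepsilon$. Then $\mathcal W\mathcal W'=A^{-1}/N$. The block of $\mathcal W$ belonging to any one unit has norm at most $K/N$.

(a) We have $S(f,u_i)\le K\zeta_0^2/T$, which bounds $\bar\alpha_i-\alpha_i$ by (7). For every date $s$ we have $|u_i|_s\le K\zeta_0\omega^s$. Lemma 2 then gives
$$|\bar\gamma_s-\gamma_s|\le|\bar\gamma-\gamma|_s\le K\zeta_0\omega^s.\tag{10}$$
The claims follow from $\omega^t=o(1/T)$, $\mathbb E(|\alpha_i|^2\mid f)\le K/T$, and $\mathbb E|\gamma_s|^2\le K/N$.

(b) The maximum is at most $K\sum_{k,l}r^{k+l}\|T^{-1}(L^kf)'(L^l\bar\gamma)\|$. With $\gamma$ in place of $\bar\gamma$, each matrix entry is a linear form in $\varepsilon$ with coefficient norm at most $K/\sqrt{NT}$. By (10), the replacement changes the sum by $O_p(1/T)$.

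(c) The array equals $\sum_{k,l}(L')^kL^l\,\Gamma_{kl}f$, where
$$\Gamma_{kl}=\frac1N\sum_i\lambda_{ik}'\,\dot\lambda_{il}[\bar\alpha_i]$$
and $\dot\lambda_{il}$ denotes the $l$-th Taylor coefficient. The part of $\Gamma_{kl}$ due to $\alpha_i$ has conditional root mean square at most $Kr^{k+l}/\sqrt{NT}$. The rest is at most $Kr^{k+l}\zeta_0^2/T$. Summing over $k$ and $l$ proves the claim, since $r<\omega$ and $|f|_t=O_p(1)$.

(d) By (a), replacing $(\bar\alpha_i,e_i)$ with $(\alpha_i,\varepsilon_i)$ costs $O_p(1/T)$. After this replacement, each coordinate at date $s$ has the form $\sum_kr^kQ_{s,k}$, where
$$Q_{s,k}=\frac1N\sum_i(\beta_{ik}'\alpha_i)\,\varepsilon_{i,s+k},\qquad|\beta_{ik}|\le K,$$
and the $\beta_{ik}$ are nonrandom. This is a quadratic form with squared Frobenius norm at most $K/(NT)$. Its conditional mean is bounded in modulus by
$$\frac K{NT}\sum_i\sum_{s'}\zeta_{s'}\,|\operatorname{Cov}(\varepsilon_{is'},\varepsilon_{i,s+k})|,$$
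which has root mean square at most $K/T$. By (9), $Q_{s,k}$ has root mean square at most $K\delta^2$, uniformly in $s$ and $k$. The claim follows.

(e) Each coordinate of $T^{-1}\sum_s\gamma_{s-k}\varepsilon_{is}$ is a quadratic form with Frobenius norm at most $K/\sqrt{NT}$. Its mean is $O(1/N)$, because the entries of $\mathcal W$ are $O(1/N)$ and the covariances have bounded absolute row sums. By (10) and the bound on $u_{is}$, the terms involving $u_i$ or $\bar\gamma-\gamma$ total $O_p(1/T)$. ∎

### A.5 Proof of Theorem 2

For vectors $(v_i)_{i\le N}$, write $\operatorname{rms}(v_i)=(N^{-1}\sum_i|v_i|^2)^{1/2}$.

*Step 1: Existence and a first normalization.* Consider any $C\in\mathcal C$ that fits at least as well as $C_0$. The proof of (5) gives $\|C-C_0\|_F^2=O_p(NT\delta^2)$, uniformly over such $C$. One of the $\kappa N$ disjoint groups therefore satisfies the hypothesis of Lemma 1 with $\eta=O_p(\delta)$. So $C$ has a representation whose factors are within $O_p(\delta)$ of $f$.

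With probability tending to one, these factors satisfy (6) with a larger constant. For the given data, this bounds all the numerators. The set of such $C$ is thus contained in the continuous image of a compact parameter set, and the minimum is attained.

Choose a representation of the minimizer in which $g=\hat f-f$ satisfies $\|g\|_T=O_p(\delta)$. Steps 2 and 3 apply to any such representation.

*Step 2: First-order conditions for the loadings.* Put $\vartheta_i=\hat\theta_i-\theta_i=(\dot c,\dot d)$ and
$$b_i=\hat\lambda_i-\lambda_i=\frac{\dot c\,d_i-c_i\dot d}{d_i\hat d_i}.$$
From this formula, (7), and (6) applied to $\hat f$,
$$\|b_i\|_R\le K|\vartheta_i|,\qquad\|b_i-\dot\lambda_i[\vartheta_i]\|_R\le K|\vartheta_i|^2,\qquad\|b_i(L)\hat f\|_T\ge|\vartheta_i|/K.\tag{11}$$

Let $\eta_i=S(f,e_i)+\|g\|_T(1+\|e_i\|_T)$. Given $\hat f$, the value $\hat\theta_i$ fits unit $i$ at least as well as $\theta_i$. Hence
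$$\|b_i(L)\hat f\|_T^2\le\frac2T\big(e_i-\lambda_i(L)g\big)'b_i(L)\hat f\le K\eta_i|\vartheta_i|,$$
and so $|\vartheta_i|\le K\eta_i$.

By (9), $\operatorname{rms}(\eta_i^2)=O_p(\delta^2)$, and $\eta_i=O_p(\delta)$ for fixed $i$. By Assumption 2,
$$\operatorname{rms}\big(S(g,e_i)\big)\le K\|E+U\|\,\|g\|_T/\sqrt{NT}=O_p(\delta^2).$$

If $\eta_i$ is below a small constant, then $\hat\theta_i$ is an interior point. In that case $\hat Z_i'(e_i-\lambda_i(L)g-b_i(L)\hat f)=0$, where $\hat Z_i$ is the Jacobian at $(\hat\theta_i,\hat f)$. Also
$$\|\hat Z_i-Z_i\|_T\le K\eta_i,\qquad|T^{-1}(\hat Z_i-Z_i)'e_i|\le K\big(\eta_i^2+S(g,e_i)\big).$$
Together with (11), these bounds give
$$T^{-1}Z_i'\big(Z_i(\vartheta_i-\bar\alpha_i)+\lambda_i(L)g\big)=O\big(\eta_i^2+S(g,e_i)\big).\tag{12}$$
For the remaining units the left side is $O(\eta_i)=O(\eta_i^2)$. So (12) holds for all $i$.

*Step 3: First-order conditions for the factors.* Let $\hat A=N^{-1}\sum_i\hat\lambda_i(L)'\hat\lambda_i(L)$ and $W=N^{-1}\sum_ib_i(L)'e_i$. The normal equations for $\hat f$ are
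$$\hat Ag=A\bar\gamma+W-\frac1N\sum_i\hat\lambda_i(L)'b_i(L)f.$$
Let $\|\cdot\|_\bullet$ denote either $\|\cdot\|_T$ or $|\cdot|_t$. By (11), $\hat A-A$ has operator norm $O_p(\delta)$ in both. Hence
$$\Big\|A(g-\bar\gamma)+\frac1N\sum_i\lambda_i(L)'Z_i\vartheta_i-W\Big\|_\bullet\le O_p(\delta)\|g\|_\bullet+O_p(\delta^2).\tag{13}$$
Expanding $b_i$ in powers of $z$ gives
$$\|W\|_T\le K\|E+U\|\operatorname{rms}(\vartheta_i)/\sqrt{NT}=O_p(\delta^2).$$

*Step 4: Expansion in mean square.* Put
$$\vartheta_i^*=\vartheta_i-\bar\alpha_i,\qquad g^*=g-\bar\gamma,\qquad y_i=Z_i\vartheta_i^*+\lambda_i(L)g^*,\qquad Y=\operatorname{rms}(\|y_i\|_T).$$
By (12), (13), and Lemma 3(b,c),
$$\operatorname{rms}(T^{-1}Z_i'y_i)+\Big\|\frac1N\sum_i\lambda_i(L)'y_i\Big\|_T=O_p(\delta^2).\tag{14}$$

One of the groups satisfies $\max_{j\in\mathcal G}\|y_j\|_T\le KY$. Hold the data fixed and apply Lemma 1 to the parameters $\theta_j+s\vartheta_j^*$ and the factors $f+sg^*$, with $s\downarrow0$. We obtain matrices $H_s$ such that
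$$\|H_s(f+sg^*)-f\|_T\le KsY+O(s^2).$$
By (6), the matrices $(H_s-I)/s$ are bounded. Any limit point $G$ satisfies $\|g^*+Gf\|_T\le KY$.

Set $g^\circ=g^*+Gf$ and $\vartheta_i^\circ=\vartheta_i^*-(c_iG,0)$. Then $y_i=Z_i\vartheta_i^\circ+\lambda_i(L)g^\circ$, and (7) gives $\operatorname{rms}(\vartheta_i^\circ)\le KY$. Take the inner product of this expression with $y_i$ and average over $i$. By (14), $Y^2\le O_p(\delta^2)Y$. Hence $Y=O_p(\delta^2)$. Since $\|g^*\|_T=O_p(\delta)$, we also have $G=O_p(\delta)$.

Now replace $(\hat f,\hat c_i)$ by $((I+G)\hat f,\hat c_i(I+G)^{-1})$. This adds $Gf+Gg$ to $g$, and it adds $-(c_iG,0)+O(\|G\||\vartheta_i|+\|G\|^2)$ to $\vartheta_i$. In the new representation,
$$\|g-\bar\gamma\|_T+\operatorname{rms}(\vartheta_i-\bar\alpha_i)=O_p(\delta^2).\tag{15}$$
We keep this representation from now on.

*Step 5: A fixed unit.* By (15) and Lemma 3(b,e), both $T^{-1}Z_i'\lambda_i(L)g$ and $S(g,e_i)$ are $O_p(\delta^2)$. Then (7), (12), and Lemma 3(a) give $\vartheta_i=\alpha_i+O_p(\delta^2)$.

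*Step 6: A single date.* By (11), (15), and the Cauchy–Schwarz inequality,
$$\Big|W-\frac1N\sum_i\dot\lambda_i[\bar\alpha_i](L)'e_i\Big|_t\le\frac KN\sum_i\big(|\vartheta_i-\bar\alpha_i|+|\vartheta_i|^2\big)|e_i|_t=O_p(\delta^2).$$
So $|W|_t=O_p(\delta^2)$ by Lemma 3(d). Similarly, (15) and Lemma 3(c) give $|N^{-1}\sum_i\lambda_i(L)'Z_i\vartheta_i|_t=O_p(\delta^2)$.

Insert these bounds in (13) and use Lemma 2:
$$|g-\bar\gamma|_t\le O_p(\delta)\big(|g-\bar\gamma|_t+|\bar\gamma|_t\big)+O_p(\delta^2).$$
By Lemma 3(a), it follows that $|g-\gamma|_t=O_p(\delta^2)$. This contains the second expansion.

Finally,
$$\hat\chi_{it}-\chi_{it}=\big(b_i(L)f+\lambda_i(L)g+b_i(L)g\big)_t-u_{it}=\psi_{it}+O_p(\delta^2).\qquad∎$$

### A.6 Proofs of Theorem 3 and Corollary 2

**Proof of Theorem 3.** Write $\psi_{it}=w'\varepsilon$ with $w=w_1+w_2$, corresponding to its two terms. Each of $w_1$ and $w_2$ is a row of an orthogonal projection. So $|w_1|^2$ and $|w_2|^2$ are the two summands of $\ell_{it}$.

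By (7), $|w_1|^2\asymp|z_{it}|^2/T$. The vector $z_{it}$ contains $(d_i(L)^{-1}f)_t$. This differs by $O_p(r^t)$ from a stationary vector that has a density by Assumption 3. Hence $|z_{it}|$ and its reciprocal are $O_p(1)$.

Lemma 2 and $c_i\ne0$ give $|w_2|^2\asymp1/N$. Since $w_1$ is supported on unit $i$, we have $|w_1'w_2|\le K|w_1|/N$. Therefore
$$|w|^2=\ell_{it}\big(1+O(N^{-1/2})\big).\tag{16}$$
By Assumption 5, $s_{it}\asymp|w|$. This proves the claim about $s_{it}/\delta$.

Next, $\psi_{it}=\sum_a(B'w)_av_a$, and
$$\max_a|(B'w)_a|\le K\max_{j,s}|w_{js}|\le K\Big(\frac{\zeta_t\max_{s\le T}\zeta_s}T+\frac1N\Big)=o_p(\delta).$$
The last step uses $\max_{s\le T}\zeta_s=o_p(\sqrt T)$, which follows from stationarity and square integrability. Lyapunov's theorem, applied conditionally on $f$, gives $\psi_{it}/s_{it}\to_d\mathcal N(0,1)$. The remainder in Theorem 2 is $O_p(\delta^2)=o_p(s_{it})$.

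The same argument applies to $a'\alpha_i$ and $a'\gamma_t$, uniformly over unit vectors $a$. Their coefficient vectors have norms of exact order $T^{-1/2}$ and $N^{-1/2}$, and largest entries $o_p(T^{-1/2})$ and $O(1/N)$. The stated growth conditions make $\delta^2$ negligible in each case. ∎

**Proof of Corollary 2.** By (16), $s_{it}^2=\sigma^2\ell_{it}(1+o(1))$.

The projections defining $\hat\ell_{it}$ do not depend on $H$, so we may use the normalization of Theorem 2. By its proof, each of $\hat z_{it}-z_{it}$, $T^{-1}(\hat Z_i'\hat Z_i-Z_i'Z_i)$, $\|\hat A-A\|$, and $\|b_i\|_R$ is $o_p(1)$. The lower bounds in the preceding proof then give $\hat\ell_{it}/\ell_{it}\to_p1$.

By Theorem 1, $\|X-\hat C\|_F=\|E\|_F+O_p(\sqrt{N+T})$. By (9), $\|E\|_F^2/(NT)\to_p\sigma^2$. Hence $\hat\sigma^2\to_p\sigma^2$, and the result follows from Theorem 3. ∎
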